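\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Br}{\mathrm{Bar}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
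\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The cyclic cohomology of twisted convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Hochschild, cyclic and periodic cyclic cohomology of the convolution algebra of a Hausdorff \'etale groupoid twisted by a gerbe, with no properness assumption, in every sector of loops of finite order and every clean sector of loops of infinite order. A single holonomy formula gives the isomorphisms. The answer in finite order is twisted cohomology of the inertia groupoid. In infinite order the periodicity operator is an Euler class, which also enters the differential. For every action of a torsion-free hyperbolic group, the twisted simplicial cohomology from which Angel constructed cyclic cocycles is, once made periodic, isomorphic to the whole periodic cyclic cohomology.
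\end{abstract}

\tableofcontents

\section{Introduction}

The quotient of a manifold $M$ by a discrete group $\Gamma$, or more generally the orbit space of an \'etale groupoid $\G\rightrightarrows M$, is often too singular for de Rham theory. In noncommutative geometry its homology is replaced by the cyclic cohomology of the convolution algebra $C_c^\infty(\G)$. This splits into contributions from conjugation invariant sets of loops of $\G$, which we call \emph{sectors}. Connes described the sector of the units by his map $\Phi$ \cite[III.2]{connes94}. Burghelea treated group algebras \cite{burghelea}, and Brylinski and Nistor the sectors of finite order of a Hausdorff groupoid \cite{bn}. Sectors of infinite order were studied by Nistor \cite{nistor}, Crainic \cite{crainic} and Ponge \cite{ponge}; the last paper gives explicit quasi-isomorphisms for group actions and corrects an earlier description of these sectors.

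A gerbe on $\G$ is a line bundle $L\to\G$ with an associative product, and its sections form the twisted convolution algebra $\A=C_c^\infty(\G,L)$. For proper $\G$, Tu and Xu identified the periodic cyclic homology of $\A$ with twisted cohomology \cite{tuxu}; see also Mathai and Stevenson \cite{ms}. Without properness, $L$ need not have a connection compatible with its product. For $\G=M\rtimes\Gamma$, Angel \cite{angel} encoded this failure in a simplicial $3$-form $\Theta$ and constructed a morphism from a $\Theta$-twisted simplicial complex to the periodic cyclic complex of $\A$. Benameur, Gorokhovsky and Leichtnam constructed a map of the same kind for foliations \cite{bgl}. These maps involve only the sector of the units and produce cocycles without computing the cohomology. We know of no earlier computation for general gerbes on nonproper groupoids.

Our main result, Theorem \ref{thm:main}, gives such a computation for any gerbe on any Hausdorff \'etale groupoid. It applies to all \emph{clean} sectors (Definition \ref{def:sector}). Sectors of finite order are always clean, and every sector is clean if $\G$ preserves a Riemannian metric.
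\begin{itemize}
\item For each clean sector we give an explicit morphism $\Phi$ from a complex of twisted currents to the $(b,B)$-complex of $\A$. It induces an isomorphism onto the summand of that sector in Hochschild, cyclic and periodic cyclic cohomology.
\item In finite order the summand is the $\Theta$-twisted cohomology of the inertia groupoid with coefficients in a flat line bundle. For the units this is Angel's complex with currents in place of smooth forms.
\item In infinite order the summand is computed on the inertia groupoid modulo its canonical central subgroup. The differential involves the gerbe, a connection that need not be flat, and an Euler form $\epsilon$. The periodicity operator is $-\epsilon$.
\end{itemize}
For translation groupoids we also prove, without cleanliness, that a sector of infinite order has no periodic cohomology if its Euler class is nilpotent. This determines all of $HP^*(\A)$ for every action of a hyperbolic or virtually polycyclic group and every gerbe (Corollary \ref{cor:groups}). In the periodic theory smooth forms may replace currents when the cohomological dimension is finite. Example \ref{ex:currents} shows that in general they may not.

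The construction places the arguments $a_0,\dots,a_n$ of a cochain at points $\sigma_0,\dots,\sigma_n$ of a circle. In local frames of $L$, where $a_i$ has coefficient $f_i$,
\[
\Phi(\omega)(a_0,\dots,a_n)=\int_{\Delta^n}\int_{\Lambda_n}\omega_{(n)}\wedge e^{\beta}\prod_{i=0}^n(f_i+d\sigma_i\wedge df_i).
\]
Here $\Lambda_n$ is the space of cyclically composable arrows in the sector, and $\beta$ is a local $2$-form built from an arbitrary connection on $L$. The product is modelled on Chen's iterated integrals, as used in \cite{gjp}. The differential on $\omega$ is a simplicial analogue of the exotic equivariant differential of Han and Mathai on loop spaces \cite{hm}. Localization at loops and the cleanliness condition come from \cite{bn}, and the Koszul complexes in the local computation go back to \cite{connes85}.

We do not treat non-Hausdorff groupoids, and sectors that are not clean are split off but not computed in general. Our proofs are independent of Angel's morphism, and we do not compare it with $\Phi$ on cochains.

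Section 2 introduces cyclic forms. Section 3 fixes notation for loops and gerbes. In Section 4 we construct the twisted complex of a sector and identify it in finite and infinite order. Section 5 contains the main theorem and its proof.

\section{Preliminaries}

Manifolds are Hausdorff and paracompact, and their components may have different dimensions. Vector spaces are complex, and signs follow the Koszul rule.

\subsection{Mixed complexes}

A \emph{mixed complex} is a nonnegatively graded space $K$ with anticommuting differentials $b$ and $B$ of degrees $1$ and $-1$. With $u$ of degree $2$, put
\[
HH^*(K)=H^*(K,b),\qquad HC^*(K)=H^*(K[u],b+uB),\qquad HP^*(K)=HC^*(K)[u^{-1}].
\]
A morphism is a \emph{quasi-isomorphism} if it is bijective on $HH^*$. It is then bijective on $HC^*$ and $HP^*$. We often use the following standard fact. If complexes are filtered by $K=F^0\supset F^1\supset\cdots$ with $K=\varprojlim K/F^p$, then a filtered map that is a quasi-isomorphism on each $\gr^p=F^p/F^{p+1}$ is a quasi-isomorphism.

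A \emph{precocyclic space} $V$ consists of spaces $V^n$, cofaces $\delta_i:V^{n-1}\to V^n$ and cyclic operators $\tau$, subject to the relations of the cyclic category that do not involve degeneracies \cite{loday}. Put $b=\sum_{i=0}^n(-1)^i\delta_i$, $b'=b-(-1)^n\delta_n$, and $\lambda=(-1)^n\tau$ on $V^n$. The associated mixed complex is $CC^n(V)=V^n\oplus V^{n-1}$, with
\[
b(\varphi,\psi)=\bigl(b\varphi,(1-\lambda)\varphi-b'\psi\bigr),\qquad B(\varphi,\psi)=\Bigl(\sum_{i=0}^{n-1}\lambda^i\psi,0\Bigr).
\]
If $(V,b')$ is acyclic, the projection $(CC(V),b)\to(V,b)$ is a quasi-isomorphism. We write $V_\lambda=\ker(1-\lambda)$ for Connes' complex.

\subsection{Simplicial and cyclic forms}

Let
\[
P^n=\{(\sigma_i)_{i\in\Z}:\ \sigma_i\le\sigma_{i+1},\ \sigma_{i+n+1}=\sigma_i+1\},\qquad t_i=\sigma_{i+1}-\sigma_i .
\]
The slice $\sigma_0=0$ is the simplex $\Delta^n$, with barycentric coordinates $t_0,\dots,t_n$. Let $\Omega(P^n)$ be the algebra of forms generated by the $t_i$ and the $d\sigma_i$, with exterior derivative $d_\Delta$. Let $\iota$ be the odd derivation with $\iota t_i=0$ and $\iota\,d\sigma_i=-1$. It anticommutes with $d_\Delta$, and its kernel is the algebra $\Omega(\Delta^n)$ of polynomial forms in the $t_i$.

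The face $\partial_i:P^{n-1}\to P^n$ has image $\{t_i=0\}$. It repeats $\sigma_i$ if $i<n$, and appends $\sigma_0+1$ to $(\sigma_0,\dots,\sigma_{n-1})$ if $i=n$. Put $(\tau\sigma)_i=\sigma_{i-1}$.

\begin{defn}
A \emph{simplicial form} with values in $V$ is a sequence $\omega_{(n)}\in\Omega(\Delta^n)\otimes V^n$ such that $\partial_i^*\omega_{(n)}=\delta_i\omega_{(n-1)}$. A \emph{cyclic form} is a sequence $\omega_{(n)}\in\Omega(P^n)\otimes V^n$ that satisfies the same equations and is fixed by $\tau^*\otimes\tau$. If the cofaces of $V$ extend to a functor on all injections of nonempty finite sets, a \emph{symmetric form} is a simplicial form with $\omega_{(n)}$ invariant under $S_{n+1}$. We denote these spaces by $\Omega_\Delta(V)$, $\Omega_\cyc(V)$ and $\Omega_\sym(V)$. In the last case $V_\alt$ denotes the complex of alternating cochains.
\end{defn}

Orient $\Delta^n$ by $(-1)^nd\sigma_1\cdots d\sigma_n$. Orient the cell $\Sigma^n=\{0\le\sigma_0\le\dots\le\sigma_{n-1}\le1\}\subset P^{n-1}$ by $(-1)^nd\sigma_0\cdots d\sigma_{n-1}$. For a cyclic form of degree $n$ put
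\[
I(\omega)=\Bigl(\int_{\Delta^n}\omega_{(n)},\ \int_{\Sigma^n}\omega_{(n-1)}\Bigr)\in CC^n(V).
\]

\begin{lem}\label{lem:int}
The functor $\Omega_\Delta$ is exact in each degree. Integration over simplices gives quasi-isomorphisms
\[
\Omega_\Delta(V)\to(V,b),\qquad \Omega_\cyc(V)\cap\ker\iota\to V_\lambda,\qquad \Omega_\sym(V)\to V_\alt .
\]
The map $I:(\Omega_\cyc(V),d_\Delta,\iota)\to CC(V)$ is a quasi-isomorphism of mixed complexes.
\end{lem}

\begin{proof}
The first quasi-isomorphism is that of Dupont and Sullivan \cite{dupont,sullivan}, and we follow their method. Stokes' theorem shows that all four maps commute with the first differentials. For $I$, the faces $\sigma_0=0$, $\sigma_i=\sigma_{i+1}$ and $\sigma_n=1$ of $\Sigma^{n+1}$ contribute $\varphi$, $-b'\psi$ and $-\lambda\varphi$. The $n+1$ cyclic images of $\Sigma^{n+1}$ tile $P^n/\Z$, and the integral of a top form $\varpi$ over $P^n/\Z$ equals $\int_{\Delta^n}\iota\varpi$. Since $\iota\varpi$ is never a nonzero top form, this gives $I\iota=BI$.

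Filter each complex by the vanishing of the components in $V^n$ for $n<p$. These filtrations are complete. Polynomial forms on the faces of a simplex that agree on intersections extend to the simplex. Moreover, the complex $\Omega(\Delta^p,\partial)$ of forms restricting to zero on all faces has cohomology spanned by the volume form \cite{sullivan}. The extension property also holds for $P^n$, because
\[
\Omega(P^n)=\Omega(\Delta^n)\oplus\nu\,\Omega(\Delta^n),\qquad \nu=\sum_{j=0}^n t_j\,d\sigma_j,
\]
and $\nu$ is compatible with faces and with $\tau$. Extensions can be made invariant by averaging.

It follows that $\gr^p\Omega_\Delta(V)=\Omega(\Delta^p,\partial)\otimes V^p$, which proves exactness and the first quasi-isomorphism. For the next two, take invariants under the cyclic or symmetric group, which acts on the volume form by the sign character. Finally $\gr^p\Omega_\cyc(V)$ has cohomology $V^p_\lambda\,\mathrm{vol}\oplus V^p_\lambda\,\nu\,\mathrm{vol}$. The map $I$ takes these two summands isomorphically to the kernel and cokernel of $1-\lambda$ on $V^p$, which form the cohomology of $\gr^pCC(V)$.
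\end{proof}

\section{$S^1$-gerbes}

\subsection{\'Etale groupoids and their loops}

Fix a Hausdorff \'etale groupoid $\G\rightrightarrows M$, with $\dim M=m$. The product $gh$ is defined when $s(g)=r(h)$. The units form an open and closed subset $M\subset\G$. A \emph{loop} is an arrow $\gamma$ with $r(\gamma)=s(\gamma)=x$. A local bisection through $\gamma$ determines a germ $\phi$ of a diffeomorphism fixing $x$.

\begin{defn}\label{def:sector}
A \emph{sector} is an open and closed, conjugation invariant subset $\Oo$ of the space $\mathcal Z$ of loops. It is \emph{clean} if, for each of its loops, the fixed point set of $\phi$ is a submanifold with tangent space $\ker(1-d_x\phi)$ at $x$, and
\[
T_xM=\ker(1-d_x\phi)\oplus\operatorname{im}(1-d_x\phi).
\]
\end{defn}

The condition holds whenever $\phi$ preserves a metric, and hence for loops of finite order. The loops of any given finite order form a sector.

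The \emph{inertia groupoid} $\Lambda$ of $\Oo$ has objects $\Oo$ and arrows $h:h^{-1}\gamma h\to\gamma$. We identify its nerve with the closed sets
\[
\Lambda_n=\{(g_0,\dots,g_n)\in\G^{n+1}:\ g_0g_1\cdots g_n\text{ is defined and lies in }\Oo\}
\]
as follows. Extend $g_i$ periodically to $i\in\Z$ and write $j^+=j+n+1$. For $i\le j$ put
\[
h_{ij}=g_{i+1}\cdots g_j,\qquad h_{ji}=h_{ij}^{-1},\qquad \gamma_j=h_{jj^+}.
\]
The vertices of the simplex are $\gamma_0,\dots,\gamma_n$, and $h_{ij}$ is its edge from $\gamma_j$ to $\gamma_i$. Note that $h_{ij^+}=\gamma_ih_{ij}$. The faces $d_i$ are the Hochschild faces, and $\tau(g_0,\dots,g_n)=(g_n,g_0,\dots,g_{n-1})$.

From now until the end of Section 4, $\Oo$ is clean. Then each $\Lambda_n$ is a manifold and the faces are \'etale. Two sections of $r:\Lambda_1\to\Oo$ over a connected open set are equal or disjoint. Hence the order of a loop is locally constant on $\Oo$. For the same reason, identifying $h$ with $\gamma h$ yields a Hausdorff \'etale groupoid $\Nn$ over $\Oo$, and $\Lambda_1\to\Nn_1$ is a covering. The projection $\Lambda_n\to\Nn_n$ carries $\tau$ to the cyclic permutation of vertices.

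For an equivariant sheaf $\F$ we write $\F(\Lambda_\bullet)$ and $\F(\Nn_\bullet)$ for the sections of its pullbacks to the nerves.

\begin{lem}\label{lem:res}
Let $\F$ be an $\Nn$-sheaf of modules over the smooth functions on $\Oo$. The natural maps from $\F(\Nn_\bullet)_\alt$ to the following complexes are quasi-isomorphisms:
\begin{enumerate}
\item[(a)] $\F(\Nn_\bullet)$;
\item[(b)] $\F(\Lambda_\bullet)$, if all loops in $\Oo$ have finite order;
\item[(c)] $\F(\Lambda_\bullet)_\lambda$, if all loops in $\Oo$ have infinite order.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal H=\Lambda$ in case (b), and $\mathcal H=\Nn$ otherwise. Suppose $Y\to\Oo$ is \'etale and carries a principal $\mathcal H$-action whose quotient is a manifold. The sheaf $\C[Y]$ freely generated by $Y$ satisfies
$\mathrm{Ext}^i_{\mathcal H}(\C[Y],\F)=H^i(Y/\mathcal H,\F)=0$ for $i>0$, since $\F$ is fine. Therefore $\mathrm{Hom}_{\mathcal H}(-,\F)$ gives a quasi-isomorphism when applied to a map between two resolutions of $\C$ by direct summands of such sheaves.

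Put $X=r^{-1}(\gamma)\subset\Lambda_1$ and $\bar X=X/\langle\gamma\rangle$. Our maps arise from the projections onto the complex of sheaves with stalks $\bigwedge^{n+1}\C[\bar X]$ from those with stalks
\[
\text{(a) }\C[\bar X^{n+1}],\qquad \text{(b) }\C[X^{n+1}],\qquad \text{(c) }\C[X^{n+1}]/(1-\lambda),
\]
where $\lambda(x_0,\dots,x_n)=(-1)^n(\gamma^{-1}x_n,x_0,\dots,x_{n-1})$. The sheaves in (a) and (b) have the form $\C[Y]$, and averaging makes the exterior power a summand of each. The sheaf in (c) is a summand of $\C[X^{n+1}/\langle\gamma\rangle]$, for which $Y/\Nn=\Lambda_n$.

The exterior complex and the complexes (a) and (b) are the usual acyclic complexes of a simplex. The stalk in (c) is Connes' complex of the cyclic set $X^{\bullet+1}/\langle\gamma\rangle$. The inclusion of one orbit $\Z\subset X$ induces a weak equivalence of these cyclic sets. For $X=\Z$ we get the component of a generator in the cyclic homology of $\C[\Z]$, which is $\C$ in degree zero \cite{burghelea}.
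\end{proof}

\subsection{Gerbes and their frames}

As in \cite{angel}, a \emph{gerbe datum} $(L,\mu,\nabla)$ consists of a line bundle $L\to\G$, an associative smooth family of isomorphisms $\mu:L_g\otimes L_h\to L_{gh}$, and any connection $\nabla$ on $L$. We write $\theta$ for its curvature and $\alpha(g,h)=\nabla_{gh}-\nabla_g-\nabla_h$ for its discrepancy.

The product trivializes $L|_M$ and identifies $L_{g^{-1}}$ with $L_g^*$. Conjugation makes $\Ll=L|_\Oo$ a $\Lambda$-equivariant line bundle. Since $\gamma$ acts trivially on $L_\gamma$, it is $\Nn$-equivariant. Its pullback to $\Lambda_n$ is $L_{g_0}\otimes\dots\otimes L_{g_n}$.

Let $\Cu_q$ be the $\Nn$-sheaf of currents dual to compactly supported $\Ll$-valued $q$-forms on $\Oo$, and put $\Cu=\bigoplus_q\Cu_q$. We regard currents as distributional forms with values in $\Ll^*$ tensored with the orientation bundle. Thus the wedge product with a $k$-form lowers $q$ by $k$.

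\begin{defn}
A \emph{frame} near a point of $\Lambda_n$ is a choice of nowhere vanishing local sections $\xi_i$ of $g_i^*L$ for $0\le i\le n$, extended periodically. Their products and inverses give sections $\xi_{ij}$ of $h_{ij}^*L$, and we define $1$-forms $A_{ij}$ by $\nabla\xi_{ij}=A_{ij}\xi_{ij}$. We trivialize $\Ll$ by $\xi_0\otimes\dots\otimes\xi_n$.
\end{defn}

We have $A_{i^+j^+}=A_{ij}$. Replacing each $\xi_i$ by $e^{\phi_i}\xi_i$ adds $d\phi_i$ to $A_{ji}-A_{j,i-1}$. Only the pullback of $\nabla$ to $\Lambda_1$ is used here, so we may also use any other connection on $L\to\Lambda_1$.

Write $d$ for the exterior derivative along $\Lambda_n$, and $\tilde d=d+d_\Delta$. A form has \emph{type} $(k,l)$ if it has degree $k$ along $\Lambda_n$ and degree $l$ along $P^n$ or $\Delta^n$. With $w_{ij}=t_idt_j-t_jdt_i$, the simplicial curvature $3$-form is
\begin{equation}\label{eq:Theta}
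\Theta=-\tilde d\sum_{0\le i<j\le n}w_{ij}\wedge A_{ij}
=\sum_{0\le i<j\le n}\bigl(\theta(h_{ij})\,w_{ij}+2\alpha(h_{0i},h_{ij})\,dt_i\,dt_j\bigr).
\end{equation}
The second expression follows from $\alpha(h_{0i},h_{ij})=A_{0j}-A_{0i}-A_{ij}$ and $\sum dt_i=0$. For the units of $M\rtimes\Gamma$ this is, up to sign conventions, the form of \cite[Section 4]{angel}.

\section{Cyclic curvature 3-form}

\subsection{The twisted cyclic complex}

Given a frame, define a local form of type $(1,1)$ on $\Lambda_n\times P^n$ by
\begin{equation}\label{eq:beta}
\beta=\sum_{j=0}^n t_j\sum_{i=j+1}^{j^+}d\sigma_i\wedge(A_{ji}-A_{j,i-1}).
\end{equation}
It is cyclically invariant. It is also compatible with faces, provided that we use the frame $\xi_l\xi_{l+1}$ for the arrow $g_lg_{l+1}$. Indeed, on $t_l=0$ the summand $j=l$ vanishes, and in every other summand the terms with $d\sigma_l=d\sigma_{l+1}$ telescope. A change of frame has the effect
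\begin{equation}\label{eq:gauge}
\beta\longmapsto\beta+\sum_{i=0}^n d\sigma_i\wedge d\phi_i .
\end{equation}
Hence $H=\tilde d\beta$ is a global closed cyclic form, the \emph{cyclic curvature $3$-form}. Also
\[
\iota\beta=-\varrho,\qquad \varrho=\sum_jt_j\varrho_j,\qquad \varrho_j=A_{jj^+}-A_{jj},
\]
and $\nabla^\Ll=d-\varrho$ is a globally defined connection on $\Ll^*$ along $\Lambda_n$.

\begin{defn}
The \emph{twisted cyclic complex} of $\Oo$ is $\K=\K(\Oo)=\Omega_\cyc(\Cu(\Lambda_\bullet))$. An $l$-form with values in $\Cu_q$ has degree $l+q$. The differentials are
\begin{equation}\label{eq:bB}
\bb=e^{-\beta}d_\Delta e^{\beta}=d_\Delta+H^{1,2},\qquad
\BB=e^{-\beta}(d+\iota)e^{\beta}=\nabla^\Ll+\iota+H^{2,1}.
\end{equation}
\end{defn}

The right-hand expressions are global, preserve cyclic forms, and have degrees $1$ and $-1$. The middle expressions show that $\K$ is a mixed complex. Changing the connection on $L\to\Lambda_1$ adds to $\beta$ a global cyclic form of type $(1,1)$, whose exponential gives an isomorphism of the two mixed complexes.

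We will repeatedly \emph{filter by $q$}, that is, by the finitely many subcomplexes with values in $\bigoplus_{q\le q_0}\Cu_q$. On the graded pieces, $\bb$ becomes $d_\Delta$.

\begin{lem}\label{lem:restrict}
Let $\K^\Delta$ be $\Omega_\Delta(\Cu(\Lambda_\bullet))$ with the differential $e^{-\beta}d_\Delta e^\beta$, where $\beta$ is restricted to $\sigma_0=0$. Restriction is a quasi-isomorphism $(\K,\bb)\to\K^\Delta$.
\end{lem}

\begin{proof}
Filter by $q$. By Lemma \ref{lem:int} it suffices that $(\Cu_q(\Lambda_\bullet),b')$ be acyclic. It is contracted by pullback along the open embeddings $(g_0,\dots,g_n)\mapsto(1,g_0,\dots,g_n)$.
\end{proof}

\subsection{Sectors of finite order}

Suppose that all loops in $\Oo$ have finite order. Where the order is $k$, the bundle $\Ll$ has a unique connection for which $\mu:\Ll^{\otimes k}\to\C$ is parallel. It is flat and $\Lambda$-invariant. In this subsection $d$ acts on $\Cu$ through this connection.

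\begin{defn}
The \emph{twisted simplicial complex} $\K_\Theta$ is $\Omega_\Delta(\Cu(\Lambda_\bullet))$ with $b=d_\Delta+\Theta^{1,2}$ and $B=d+\Theta^{2,1}$. Let $\K_\Theta^\infty$ be its subcomplex of smooth forms.
\end{defn}

\begin{rmk}
The total differential is $ud+d_\Delta+u\Theta^{2,1}+\Theta^{1,2}$. For the units of $M\rtimes\Gamma$, therefore, $\K_\Theta^\infty[u]$ is the source of the morphism in \cite[Theorem 5.1]{angel}, except for sign conventions and our use of polynomial forms on simplices. Neither affects the cohomology. In particular the sign in front of $\Theta$ is reversed by $u\mapsto-u$ together with multiplication by $(-1)^q$.
\end{rmk}

\begin{prop}\label{prop:finite}
The mixed complexes $\K$ and $\K_\Theta$ are connected by quasi-isomorphisms.
\end{prop}

\begin{proof}
By \eqref{eq:Theta}, changing the connection on $L\to\Lambda_1$ changes $\Theta$ by $\tilde d$ of a simplicial form of type $(1,1)$. So $\K_\Theta$, like $\K$, is independent of this connection up to isomorphism. Choose it so that the maps
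\[
L_\gamma\otimes L_h\to L_{\gamma h},\qquad L_h\otimes L_{h^{-1}}\to\C
\]
are parallel, with the flat connection on $L_\gamma$. The first condition is achieved by averaging over the finite cyclic group generated by $h\mapsto\gamma h$. The connection obtained from the result by inversion and duality again satisfies the first condition, because the flat connection is $\Lambda$-invariant. The mean of the two satisfies both conditions.

Use frames in which $\xi_0\otimes\dots\otimes\xi_n$ is parallel. Then $A_{ij}$ is antisymmetric and periodic in each index. For a periodic sequence $f_i$ we have
\begin{equation}\label{eq:parts}
\sum_i d\sigma_i\wedge(f_i-f_{i-1})=-\sum_i dt_i\wedge f_i,
\end{equation}
with both sums over one period. Therefore
\[
\beta=-\sum_{i,j}t_j\,dt_i\wedge A_{ji}=-\sum_{j<i}w_{ji}\wedge A_{ji}.
\]
So $\varrho=0$ and $H=\Theta$, and this form is pulled back from a symmetric form on $\Nn_\bullet$. Give $\Omega_\sym(\Cu(\Nn_\bullet))$ the differentials $d_\Delta+\Theta^{1,2}$ and $d+\Theta^{2,1}$. Pullback defines morphisms of mixed complexes
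\[
\K\longleftarrow\Omega_\sym(\Cu(\Nn_\bullet))\longrightarrow\K_\Theta .
\]
Filtering by $q$, Lemmas \ref{lem:int} and \ref{lem:res}(b) show that the right arrow is a quasi-isomorphism. It is the left arrow followed by the restriction of Lemma \ref{lem:restrict}, so the left arrow is one too.
\end{proof}

\begin{prop}\label{prop:smooth}
Suppose there is $k_0$ such that $\F(\Lambda_\bullet)$ has no cohomology above degree $k_0$ for every $\Lambda$-sheaf $\F$ of modules over the smooth functions. Then $HP^*(\K_\Theta^\infty)\to HP^*(\K_\Theta)$ is an isomorphism. The hypothesis holds if $\G$ is proper, or if $\G=M\rtimes\Gamma$ with $\cd_\Q\Gamma<\infty$.
\end{prop}

\begin{proof}
Let $Q_q^n$ be the quotient of $\Cu_q(\Lambda_n)$ by the smooth forms. By de Rham's theorem $(Q^n_\bullet,d)$ is acyclic. The subspace $R_q$ of $d$-closed elements thus has the resolution $Q_q\to\dots\to Q_0$. Consequently $H^l(R_q^\bullet,b)=0$ for $l>k_0+q$.

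Filter $(\K_\Theta/\K_\Theta^\infty)[u]=\Omega_\Delta(Q)[u]$ by the degree $l$ along the simplices. This filtration is finite in each total degree. The first differential is $ud$, so $E_1=\Omega_\Delta(R)$, on which $u$ acts as zero. The next differential is therefore $d_\Delta$, and $E_2=\bigoplus H^l(R_q^\bullet,b)$. This vanishes in total degrees above $k_0+2m$, so the quotient has no periodic cohomology.

For proper $\G$, averaging with a cutoff function gives $k_0=0$. For $M\rtimes\Gamma$, the complex $\F(\Lambda_\bullet)$ computes $H^*(\Gamma;\F(\Oo))$.
\end{proof}

\subsection{Sectors of infinite order}\label{sec:infinite}

Suppose that all loops in $\Oo$ have infinite order, so that $\Lambda_1\to\Nn_1$ is a principal $\Z$-bundle. Fix any connection on $\Ll$. Using a partition of unity on $\Nn_1$, choose a smooth function $c:\Lambda_1\to\R$ with $c(\gamma h)=c(h)+1$, and a connection on $L\to\Lambda_1$ for which $L_\gamma\otimes L_h\to L_{\gamma h}$ is parallel. With $c_{ji}=c(h_{ji})$ these conditions give
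\[
c_{ji^+}=c_{ji}+1,\qquad A_{ji^+}=A_{ji}+\varrho_j .
\]
Define
\[
\eta=\sum_{j=0}^nt_j\eta_j,\qquad \eta_j=-\sum_{i=j+1}^{j^+}(c_{ji}-c_{j,i-1})\,d\sigma_i .
\]
This is a cyclic form for the same reason as $\beta$, and $\iota\eta=1$. Since $d\eta$ is nilpotent, we may put
\[
\epsilon=(1+d\eta)^{-1}d_\Delta\eta,\qquad \bar H=H-\eta\wedge\iota H,\qquad
D_\epsilon=d_\Delta+\bar H^{1,2}-\epsilon\,(\nabla^\Ll+\bar H^{2,1}).
\]
If $c$ is locally constant, then simply $\epsilon=d_\Delta\eta$.

\begin{lem}\label{lem:descent}
The forms $\epsilon$ and $\bar H$ and the connection $\nabla^\Ll$ descend to $\Nn_\bullet$ and are symmetric there. On $\Omega_\Delta(\Cu(\Nn_\bullet))$ the operator $D_\epsilon$ has square zero and commutes with $\epsilon$.
\end{lem}

\begin{proof}
By \eqref{eq:parts}, $\eta_j-\eta_l=\sum_i(c_{ji}-c_{li})\,dt_i$, and
\begin{equation}\label{eq:euler}
d_\Delta\eta=\sum_{j,i}c_{ji}\,dt_j\,dt_i,\qquad d\eta=\sum_{j,i}t_j\,dc_{ji}\wedge dt_i .
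\end{equation}
The forms $\bar A_{ji}=A_{ji}-c_{ji}\varrho_j$ are periodic in each index. So \eqref{eq:parts} also gives
\[
\bar\beta:=\beta+\eta\wedge\varrho=-\sum_{j,i}t_j\,dt_i\wedge\bar A_{ji}-\sum_{j,l}t_jt_l\,(\eta_j-\eta_l)\wedge\varrho_j .
\]
Because $\sum dt_i=0$, these expressions are unchanged when the vertices are permuted or an index $i$ is replaced by $i^+$. The same is true of $\varrho$. Such a reindexing carries frames to frames. Since $\iota H=\tilde d\varrho$, we have $\bar H=\tilde d\bar\beta-\tilde d\eta\wedge\varrho$, and the first assertion follows.

Substituting this formula in $D_\epsilon$, the terms containing $\varrho$ cancel. Locally, therefore,
\[
D_\epsilon=e^{-\bar\beta}(d_\Delta-\epsilon\, d)e^{\bar\beta}.
\]
Applying $d_\Delta$ and $d$ to $(1+d\eta)\epsilon=d_\Delta\eta$ gives $d_\Delta\epsilon=\epsilon\,d\epsilon$. This identity implies both remaining assertions.
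\end{proof}

\begin{prop}\label{prop:infinite}
There is an isomorphism $HC^*(\K)\cong H^*\bigl(\Omega_\Delta(\Cu(\Nn_\bullet)),D_\epsilon\bigr)$ under which $u$ acts as $-\epsilon$.
\end{prop}

\begin{proof}
Let $D=\bb+u\BB$. By \eqref{eq:bB},
\[
[D,\eta]=d_\Delta\eta+u(1+d\eta)=(1+d\eta)(u+\epsilon).
\]
Put $\K_h=\ker\iota$. Since $\iota\eta=1$, we have $\K=\K_h\oplus\eta\K_h$ and $\eta\K=\eta\K_h$. Modulo $\eta\K[u]$, the operator $D$ maps $\eta\K[u]$ bijectively onto $(u+\epsilon)\K_h[u]$, because $u+\epsilon$ is monic in $u$. Hence $\eta\K[u]\oplus D(\eta\K[u])$ is an acyclic subcomplex. The quotient is $\K_h$, with $u$ acting as $-\epsilon$. By \eqref{eq:bB} its differential is $D_\epsilon$.

By Lemma \ref{lem:descent} we have chain maps commuting with $\epsilon$,
\[
\K_h\longleftarrow\Omega_\sym(\Cu(\Nn_\bullet))\longrightarrow\Omega_\Delta(\Cu(\Nn_\bullet)).
\]
After filtering by $q$, the differential is $d_\Delta$. Lemma \ref{lem:int} and parts (c) and (a) of Lemma \ref{lem:res} show that both maps are quasi-isomorphisms.
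\end{proof}

\section{Cocycles on the twisted convolution algebra}

We can now state the main theorem. The complexes $CC(\A)$ and $CC_\Oo(\A)$ are defined in Section \ref{sec:algebra}. We write $HC^*_\Oo(\A)$ and $HP^*_\Oo(\A)$ for the cyclic and periodic cohomology of the latter.

\begin{thm}\label{thm:main}
Let $(L,\mu,\nabla)$ be a gerbe datum on a Hausdorff \'etale groupoid $\G$, and let $\A=C_c^\infty(\G,L)$.
\begin{enumerate}
\item For every partition of the loops into sectors, $CC(\A)\to\prod_\Oo CC_\Oo(\A)$ is a quasi-isomorphism.
\item For every clean sector $\Oo$, the holonomy morphism $\Phi:\K(\Oo)\to CC(\A)$ induces an isomorphism onto the summand of $\Oo$ in Hochschild, cyclic and periodic cyclic cohomology. In particular it is split injective, and it is a quasi-isomorphism when $\Oo$ contains all loops.
\item If the loops of $\Oo$ have finite order, then $HC^*_\Oo(\A)\cong HC^*(\K_\Theta)$ as $\C[u]$-modules. Under the hypothesis of Proposition \ref{prop:smooth}, also $HP^*_\Oo(\A)\cong HP^*(\K_\Theta^\infty)$.
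\item If $\Oo$ is clean and its loops have infinite order, then
\[
HC^*_\Oo(\A)\cong H^*\bigl(\Omega_\Delta(\Cu(\Nn_\bullet)),D_\epsilon\bigr),
\]
with $u$ acting as $-\epsilon$.
\item Let $\G=M\rtimes\Gamma$ and let $\gamma\in\Gamma$ have infinite order and centralizer $\Gamma_\gamma$. Let $e_\gamma\in H^2(N_\gamma;\C)$ be the class of the extension $\Gamma_\gamma\to N_\gamma=\Gamma_\gamma/\langle\gamma\rangle$. Let $\Oo$ be the sector, clean or not, of loops $(x,g)$ with $g$ conjugate to $\gamma$. If $e_\gamma^k=0$, then $u^k=0$ on $HC^*_\Oo(\A)$.
\end{enumerate}
\end{thm}

\subsection{Twisted convolution algebra}\label{sec:algebra}

The product of $\A$ is $(a*a')(g)=\sum_{hh'=g}\mu(a(h)\otimes a'(h'))$. As in \cite{angel} we use inductive tensor products. Thus the Hochschild $n$-cochains form the space $V^n$ of distributions dual to $C_c^\infty(\G^{n+1},L^{\boxtimes(n+1)})$. Put $CC(\A)=CC(V)$. This is the usual $(b,B)$-complex of $\A$: in positive degrees, $(\varphi,\psi)$ is the functional on $\tilde\A\otimes\A^{\otimes n}$ whose values are $\varphi(a_0,\dots,a_n)$ and, for $a_0=1$, $\psi(a_1,\dots,a_n)$.

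For any sector $\Oo$, the distributions whose support is disjoint from $\Lambda_n$ form a precocyclic subspace of $V$. The quotient $V_\Oo$ consists of germs of distributions along $\Lambda_\bullet$. Put $CC_\Oo(\A)=CC(V_\Oo)$. Germs along a closed set are sections of the restricted sheaf, so $V_{\mathcal Z}=\prod V_\Oo$ for every partition of $\mathcal Z$ into sectors.

\subsection{Holonomy morphism}

Let $\Oo$ be clean. Given $a_0,\dots,a_n\in\A$ and a frame on $\Lambda_n$, write $g_i^*a_i=f_i\xi_i$ and set
\[
\Hol(a_0\otimes\dots\otimes a_n)=e^\beta\prod_{i=0}^n(f_i+d\sigma_i\wedge df_i)\ \xi_0\otimes\dots\otimes\xi_n .
\]
The map $f\mapsto f+d\sigma_i\wedge df$ is an algebra homomorphism. Together with \eqref{eq:gauge}, this shows that $\Hol$ does not depend on the frame. It is a differential operator followed by restriction to the closed submanifold $\Lambda_n$. It therefore extends continuously to $C_c^\infty(\G^{n+1},L^{\boxtimes(n+1)})$, with compactly supported values.

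\begin{prop}\label{prop:phi}
The formula $\Psi(\omega)_{(n)}(a)=\int_{\Lambda_n}\omega_{(n)}\wedge\Hol(a)$ defines a morphism of mixed complexes $\Psi:\K\to\Omega_\cyc(V)$. Hence so does the \emph{holonomy morphism}
\[
\Phi=I\circ\Psi:\K\to CC(\A).
\]
\end{prop}

\begin{proof}
In the integral we write forms on $P^n$ to the left. The form $\Hol(a)$ is a sum of terms of type $(q,q)$, so $\Psi$ preserves degrees. Cyclic invariance follows from that of $\beta$.

On the face $t_i=0$, the factors with indices $i$ and $i+1$ (modulo $n+1$) multiply to $f_if_{i+1}+d\sigma_i\wedge d(f_if_{i+1})$. A fibre of $d_i:\Lambda_n\to\Lambda_{n-1}$ is the set of factorizations of one arrow. Since $\beta$ is compatible with faces, summing over these fibres takes $\partial_i^*\Hol(a)$ to $\Hol(d_ia)$. This summation is transposed to the pullback of currents, so $\Psi(\omega)$ is a cyclic form.

Both $d_\Delta$ and $d+\iota$ annihilate $f_i+d\sigma_i\wedge df_i$. By \eqref{eq:bB},
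\[
\bb\omega\wedge\Hol(a)=d_\Delta(\omega\wedge\Hol(a)),\qquad \BB\omega\wedge\Hol(a)=(d+\iota)(\omega\wedge\Hol(a)).
\]
Integration over $\Lambda_n$ kills the image of $d$. Thus $\Psi\bb=d_\Delta\Psi$ and $\Psi\BB=\iota\Psi$.
\end{proof}

The first component of $\Phi$ depends only on the restriction of $\omega$ to $\sigma_0=0$. Its formula defines a chain map $\Phi^\Delta:\K^\Delta\to(V,b)$.

\subsection{Algebraic comparison}

Let $Y$ be a manifold and $\ell,\rho:Y\to M$ smooth maps. Coefficients in a line bundle on $Y$ are allowed and left out of the notation. Let $\Br(Y,M)$ be the complex
\[
\Br_q(Y,M)=C_c^\infty(Y\times M^q),\qquad \partial=\sum_{i=0}^q(-1)^i\partial_i .
\]
Here $\partial_i$ restricts to $x_i=x_{i+1}$, with the conventions $x_0=\ell(y)$ and $x_{q+1}=\rho(y)$. For $F:Y\to\R^k$, let $\Kos(Y,F)$ be $C_c^\infty(Y)\otimes\bigwedge(\zeta_1,\dots,\zeta_k)$ with the differential $\zeta_i\mapsto F_i$. We denote continuous duals by ${}^\vee$.

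If $F$ is a submersion, then
\begin{equation}\label{eq:division}
\mathcal D'(F^{-1}(0))\longrightarrow\Kos(Y,F)^\vee\quad\text{is a quasi-isomorphism.}
\end{equation}
This follows by induction from the case $k=1$. There it is the classical fact that multiplication by $F$ is surjective on $\mathcal D'(Y)$, with kernel $\mathcal D'(F^{-1}(0))$.

\begin{lem}\label{lem:koszul}
\begin{enumerate}
\item[(a)] If the last face $\partial_q$ is omitted, $\Br(Y,M)^\vee$ is acyclic.
\item[(b)] For $z\in C_c^\infty(M)$, multiplication by $z\circ\ell-z\circ\rho$ is null-homotopic on $\Br(Y,M)^\vee$.
\item[(c)] Suppose $z_1,\dots,z_m\in C_c^\infty(M)$ restrict to a chart $z$ on an open set $U$ containing the images of $\ell$ and $\rho$. Then
\[
\kk(f\,\zeta_{i_1}\cdots\zeta_{i_q})=f(y)\det\bigl(z_{i_a}(x_b)\bigr)_{a,b=1}^q
\]
is a chain map $\Kos(Y,z\circ\ell-z\circ\rho)\to\Br(Y,M)$, and $\kk^\vee$ is a quasi-isomorphism.
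\end{enumerate}
\end{lem}

\begin{proof}
For a manifold $X$, let $\chi_X\in C^\infty(X\times X)$ be properly supported and equal to $1$ on the diagonal. The homotopies in (a) and (b) are the transposes of the maps sending $f$ to
\[
(-1)^q\chi_M(x_q,x_{q+1})f(y,x_1,\dots,x_q)
\quad\text{and}\quad
\sum_{i=1}^{q+1}(-1)^{i-1}z(x_i)f(y,x_1,\dots,\widehat{x_i},\dots,x_{q+1}).
\]

In (c), expanding the determinant along its first and last columns shows that $\kk$ is a chain map. Consider first $\tilde Y=Y\times U$ with $\tilde\ell(y,x_0)=x_0$ and $\tilde\rho(y,x_0)=\rho(y)$. Restriction to $x_0=\rho(y)$ augments both complexes for $\tilde Y$ to $C_c^\infty(Y)$. The augmented bar complex is contracted by
\[
f(y,x_0,\dots,x_q)\longmapsto\chi_U(x_0,x_1)f(y,x_1,\dots,x_{q+1}),
\]
together with $f(y)\mapsto\chi_U(x_0,\rho(y))f(y)$. The dual of the augmented Koszul complex is exact by \eqref{eq:division}. So (c) holds for $\tilde Y$.

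The map $\kk$ for $\tilde Y$ commutes with multiplication by the functions $z_i(x_0)-z_i(\ell(y))$. Tensor both sides with the Koszul complex of these functions. This is an iterated mapping cone, so the transposed map remains a quasi-isomorphism. Applying \eqref{eq:division} in each degree, restriction to $x_0=\ell(y)$ identifies it, up to quasi-isomorphism, with $\kk^\vee$ for $Y$.
\end{proof}

We use a filtration of Hochschild--Serre type. Let $F^pV^n$ consist of the distributions that vanish on the open and closed set where fewer than $p$ of $g_1,\dots,g_n$ are nonunits. Filter $V_\Oo$, $\Cu(\Lambda_\bullet)$ and $\K^\Delta$ by the same condition. Faces do not increase the number of these nonunits, so we obtain complete filtrations by subcomplexes. The map $\Phi^\Delta$ respects them.

\begin{prop}\label{prop:local}
The complexes $(V,b')$ and $(V_\Oo,b')$ are acyclic for every sector $\Oo$, and $(V,b)\to(V_{\mathcal Z},b)$ is a quasi-isomorphism.
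\end{prop}

\begin{proof}
Fix $p$ and put $W=\G\times(\G\setminus M)^p$. Consider a tuple whose nonunits among $g_1,\dots,g_n$ occupy the positions $J=\{i_1<\dots<i_p\}$. It consists of a point $w=(h_0,\dots,h_p)\in W$ and, after each $h_k$, a block of $q_k$ units. A face that multiplies two of the $h_k$ vanishes on $\gr^p$. Hence $\gr^p(V,b)$ is the dual of the multicomplex
\[
C_c^\infty(W\times M^{q_0}\times\dots\times M^{q_p}),
\]
in which block $k$ carries the bar differential for $\ell=s(h_k)$ and $\rho=r(h_{k+1})$, with $h_{p+1}=h_0$. To obtain the usual signs of a total complex, up to the factor $(-1)^p$, we multiply each summand by the sign of the shuffle that moves $J$ to the front. For $b'$ the last face of the last block is omitted.

These differentials are $C^\infty(W)$-linear. So $\gr^pV$ and $\gr^pV_\Oo$ are the global sections of bounded below complexes $\Ss$ and $\Ss_\Oo$ of fine sheaves on $W$, and we may argue on stalks. The stalks of $\Ss_\Oo$ vanish outside $S=W\cap\Lambda_p$. At $w\in S$ the stalk is the direct limit of the duals of
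\[
C_c^\infty(Y\times U_0^{q_0}\times\dots\times U_p^{q_p})
\]
over neighbourhoods $Y$ of $w$ and $U_k$ of $s(h_k)$. Lemma \ref{lem:koszul}(a), applied to the last block, proves the assertions about $b'$.

Now consider $b$. If $s(h_k)\ne r(h_{k+1})$ for some $k$, choose $z$ equal to $1$ near the first point and $0$ near the second. Lemma \ref{lem:koszul}(b) shows that $\Ss_w$ is acyclic.

If $w\in S$, choose functions $z^{(k)}$, compactly supported in $U_k$, that form a chart near $s(h_k)$. Put
\begin{equation}\label{eq:F}
F=\bigl(z^{(k)}(s(h_k))-z^{(k)}(r(h_{k+1}))\bigr)_{k=0}^p .
\end{equation}
For small $Y$, apply Lemma \ref{lem:koszul}(c) one block at a time. Whether the blocks take values in $M$ or in the $U_k$, the map $\kk^\vee$ is a quasi-isomorphism to $\Kos(Y,F)^\vee$. So restriction from $M$ to the $U_k$ is a quasi-isomorphism. Passing to the limit, so is $\Ss_w\to(\Ss_\Oo)_w$. Taking $\Oo=\mathcal Z$ finishes the proof.
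\end{proof}

\begin{prop}\label{prop:hkr}
For a clean sector, $\Phi^\Delta:\K^\Delta\to(V_\Oo,b)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
It suffices to treat $\gr^p$, and we keep the notation of the last proof.

\emph{Step 1: the source.} The part of $\Lambda_n$ with exactly $p$ nonunits among $g_1,\dots,g_n$ consists of one copy of $S$ for each subset $J$. Thus $\gr^p\Cu(\Lambda_\bullet)$ is the complex of relative cochains of the simplicial pair $(\Delta[p],\partial\Delta[p])$ with coefficients in $\Cu(S)$. Its cohomology is $\Cu(S)$, in degree $p$. By Lemma \ref{lem:int}, $\gr^p\K^\Delta=\Omega_\Delta(\gr^p\Cu(\Lambda_\bullet))$.

For $T\in\Cu(S)$, define on the copy of $S$ indexed by $J$
\[
\omega_T=e^{-\beta}\,d\sigma_{i_1}\cdots d\sigma_{i_p}\wedge T,
\]
using a frame with $\xi_i=1$ for $1\le i\le n$, $i\notin J$. By \eqref{eq:gauge} and $d\sigma_0=0$, this does not depend on the remaining choices. The form $d\sigma_{i_1}\cdots d\sigma_{i_p}$ vanishes on the faces that lower the number of nonunits, and is compatible with the other faces. Hence $\omega_T\in\gr^p\K^\Delta$, and it is closed.

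After filtering by $q$ and integrating, $T\mapsto\omega_T$ becomes $\pm1/p!$ times the inclusion of the cohomology just computed. It is therefore a quasi-isomorphism from $\Cu(S)[-p]$, with zero differential, to $\gr^p\K^\Delta$.

\emph{Step 2: the composite.} For $T\in\Cu_q(S)$ and $n=p+q$, the factors $e^{\pm\beta}$ cancel and
\[
\Phi^\Delta(\omega_T)(a_0,\dots,a_n)=\pm\frac1{(p+q)!}\int_S T\wedge a_0\,a_{i_1}\cdots a_{i_p}\bigwedge_{1\le i\le n,\ i\notin J}da_i .
\]
The sign of the shuffle is absorbed by our convention for the multicomplex, and the remaining sign does not depend on $J$. This map is $C^\infty(W)$-linear in $T$, so we may again work on stalks. By the last proof it suffices to show that $T\mapsto\kk^\vee\Phi^\Delta(\omega_T)$ is a quasi-isomorphism to $\Kos(Y,F)^\vee$ for small neighbourhoods $Y$ of $w\in S$.

Along $S$, identify the generators of $\Kos(Y,F)$ with the covectors $dz_i^{(k)}$ in $\bigoplus_kT^*_{s(h_k)}M$. Let $\vartheta_k$ be a product of $q_k$ generators from block $k$, with $\sum q_k=q$. Then
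\begin{equation}\label{eq:const}
\kk^\vee\Phi^\Delta(\omega_T)(f\,\vartheta_0\cdots\vartheta_p)=\pm\frac{q_0!\cdots q_p!}{(p+q)!}\int_ST\wedge f\,\vartheta_0\wedge\dots\wedge\vartheta_p ,
\end{equation}
with a sign independent of $(q_0,\dots,q_p)$.

\emph{Step 3: the Koszul complex.} Transport one chart along $h_1,\dots,h_p$. In the resulting coordinates on $W$, the map \eqref{eq:F} is
\[
F(y_0,\dots,y_p)=(y_0-y_1,\ \dots,\ y_{p-1}-y_p,\ y_p-\phi(y_0)),
\]
where $\phi$ is the germ of the loop $h_1\cdots h_ph_0$. By cleanliness, $S=F^{-1}(0)$ locally, and the rank of $dF$ along $S$ is the codimension $c$ of $S$. Choose coordinates $v_1,\dots,v_c$ that define $S$. Then $F=G\cdot(v_1,\dots,v_c,0,\dots,0)$ for an invertible matrix function $G$.

After this change of generators, $\Kos(Y,F)$ is the product of $\Kos(Y,v)$ with an exterior algebra on generators killed by the differential. Along $S$ these generators span the annihilator $E$ of the image of $dF$. By \eqref{eq:division}, evaluation on this exterior algebra identifies the cohomology of $\Kos(Y,F)^\vee$ with the distributions on $S\cap Y$ dual to sections of $\Ll\otimes\bigwedge E$.

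The formula for $F$ shows that $E$ consists of the diagonal covectors $(\xi,\dots,\xi)$ with $\xi\circ d\phi=\xi$. Expand a product of $q$ such elements according to blocks. There are $q!/(q_0!\cdots q_p!)$ terms of multidegree $(q_0,\dots,q_p)$, and there are $\binom{p+q}{p}$ multidegrees. Hence \eqref{eq:const} acts on $\bigwedge^qE$ as the restriction $\bigwedge^qE\to\bigwedge^qT^*S$ multiplied by
\[
\pm\binom{p+q}{p}\frac{q!}{(p+q)!}=\pm\frac1{p!}.
\]
Finally, $E$ is the annihilator of $\operatorname{im}(1-d\phi)$, which is complementary to $TS=\ker(1-d\phi)$. So the restriction $E\to T^*S$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Proposition \ref{prop:local} and $V_{\mathcal Z}=\prod V_\Oo$.

For (2), the cochains $\Phi(\omega)$ are supported on $\Lambda_\bullet$, so they vanish in the complementary sector. Consider the commutative square
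\[
\begin{array}{ccc}
(\K,\bb)&\xrightarrow{\ \Phi\ }&(CC_\Oo(\A),b)\\
\downarrow&&\downarrow\\
\K^\Delta&\xrightarrow{\ \Phi^\Delta}&(V_\Oo,b).
\end{array}
\]
The vertical maps are quasi-isomorphisms by Lemma \ref{lem:restrict} and Proposition \ref{prop:local}, and the bottom map is one by Proposition \ref{prop:hkr}. Hence so is the top map, and (2) follows from (1). Parts (3) and (4) now follow from Propositions \ref{prop:finite}, \ref{prop:smooth} and \ref{prop:infinite}.

Part (5) is the twisted form of Nistor's theorem \cite{nistor}. Apply Section \ref{sec:infinite} to $\Gamma$, viewed as a groupoid over a point, and to the conjugacy class of $\gamma$. The groupoid $\Nn$ is then equivalent to $N_\gamma$, and $\epsilon=d_\Delta\eta$. By \eqref{eq:euler}, the integral of $\epsilon$ over $\Delta^2$ is, up to sign, the coboundary of $\tilde c(h)=\frac12(c(h)-c(h^{-1}))$. Since $\tilde c(\gamma h)=\tilde c(h)+1$, the form $\epsilon$ represents $\pm e_\gamma$. Integration of simplicial forms is multiplicative on cohomology \cite{dupont}. So Lemmas \ref{lem:int} and \ref{lem:res}(a) give a symmetric form $\varpi$ on $\Nn_\bullet$ with $\epsilon^k=d_\Delta\varpi$. Its pullback satisfies $\iota\varpi=0$.

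The coefficients of $\eta$ and $\varpi$ are functions of the group elements alone. They are therefore locally constant on $\G^{n+1}$, and these forms act by multiplication on $\Omega_\cyc(V_\Oo)[u]$. This complex computes $HC^*_\Oo(\A)$ by Lemma \ref{lem:int}. On it we have
\[
[d_\Delta+u\iota,\eta]=u+\epsilon,\qquad [d_\Delta+u\iota,\varpi]=\epsilon^k .
\]
Hence $u^k=(-\epsilon)^k=0$ on cohomology.
\end{proof}

\subsection{Discrete translation groupoids}

\begin{cor}\label{cor:groups}
Suppose that $\cd_\Q N_\gamma$ is bounded as $\gamma$ runs over the elements of infinite order of $\Gamma$. Form $\K_\Theta$ for the sector of all loops of finite order in $M\rtimes\Gamma$. For every action of $\Gamma$ and every gerbe datum,
\[
HP^*(C_c^\infty(M\rtimes\Gamma,L))\cong HP^*(\K_\Theta).
\]
If also $\cd_\Q\Gamma<\infty$, the right side equals $HP^*(\K_\Theta^\infty)$. If moreover $\Gamma$ is torsion-free, it is the twisted simplicial cohomology of \cite{angel} with $u$ inverted.
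\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(5), a single power of $u$ annihilates the product of the $HC^*_\Oo(\A)$ over all conjugacy classes of infinite order. Now apply parts (1) and (3).
\end{proof}

Both finiteness conditions hold for word hyperbolic groups, where the $N_\gamma$ are finite. They also hold for virtually polycyclic groups, where the Hirsch length bounds all the dimensions. We end by showing that currents are needed in general.

\begin{ex}\label{ex:currents}
By the theorem of Kan and Thurston \cite{kt}, there is a group $\Gamma$ with a homology equivalence $B\Gamma\to\C P^\infty$. Let $y$ be a normalized real $2$-cocycle with $H^*(\Gamma;\C)=\C[y]$. Let $\Gamma$ act trivially on $\R$, and take $L$ trivial, $\nabla=d$ and $\mu_{g,h}=\exp(ix\,y(g,h))$.

For the sector of the units, \eqref{eq:Theta} gives $\Theta=\pm i\,dx\wedge Y$, where $Y$ is a closed simplicial $2$-form representing $y$. Filtering by $q$ shows that the subcomplex $\Cu(\R)\otimes\C[Y]\subset\K_\Theta$ is quasi-isomorphic to $\K_\Theta$. Its cyclic cohomology is computed by
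\[
\mathcal D'(\R)[u,Y]\xrightarrow{\ u\partial_x\pm iY\ }\mathcal D'(\R)[u,Y]\,dx .
\]
This map is injective, with cokernel $\mathcal D'(\R)[u]\,dx$. By Theorem \ref{thm:main}, the sector of the units contributes $\mathcal D'(\R)$ to $HP^0(\A)$. The same computation for $\K_\Theta^\infty$ gives only the proper subspace $C^\infty(\R)$.
\end{ex}

\end{document}
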